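# Asymptotically largest simplices of bound entangled states on the boundary of the Peres set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halder, Banik and Ghosh found a $(d-3)/2$-simplex of bound entangled edge states in $\mathbb C^d\otimes\mathbb C^d$, $d$ odd, whose vertices are rank-4 extreme points of the Peres set of states with positive partial transpose (PPT). We prove that their simplex is a face of the Peres set, and we determine asymptotically how large such a face can be. Every face in $\mathbb C^m\otimes\mathbb C^n$ that is a polytope has dimension less than $\sqrt2\,mn$. Conversely, as $\min(m,n)\to\infty$, there are simplicial faces with $(\sqrt2-o(1))mn$ vertices that consist entirely of edge states, every vertex being a locally transformed copy of the rank-4 Tiles state. For all $m,n\ge3$ we also give an unextendible product basis whose complement supports exactly a simplex of PPT states with $\lfloor m/3\rfloor\lfloor n/3\rfloor$ rank-4 vertices.

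## I. Introduction

Separable states have positive partial transpose [1], but the converse fails, and the entangled PPT states are bound entangled (BE) [2]. The PPT states form a compact convex set $\mathcal P$, the Peres set. The part of $\mathcal P$ that is hardest to describe consists of its entangled extreme points and, more generally, of the edge states, from which no product state can be subtracted [3].

Unextendible product bases (UPBs) are the standard source of edge states [4]. For two qutrits they account for all rank-4 PPT-BE states, and these states are extreme [5,6]. Halder, Banik and Ghosh [7] showed that larger UPBs behave differently. For odd $d\ge5$, the complement of their UPB supports a simplex of edge states with $(d-1)/2$ rank-4 extreme vertices. They asked whether it supports any other PPT states.

Later work extended the tile construction to all dimensions [8] and studied the associated rank-4 states [9]. Individual extreme states and edge states have been constructed in [10–12], and PPT states supported on entangled subspaces were studied recently in [13]. Simplicial faces have been investigated mainly for the set of separable states [14,15]. We know of no earlier face of $\mathcal P$ that is a polytope of edge states and has dimension growing faster than linearly in $d$.

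Large simplices that merely lie on the boundary are easy to find, since the Tiles state tensored with any PPT state is an edge state. Being a face is a much stronger property. It means that every state of the simplex has exactly one decomposition into extreme PPT states. Our findings are as follows.

- The simplex of [7] contains every PPT state supported on the complement of their UPB, so it is a face. This answers their question (Theorem 1).
- For all $m,n\ge3$ there is a UPB whose complement supports exactly a simplex with $\lfloor m/3\rfloor\lfloor n/3\rfloor$ rank-4 vertices (Theorem 2). This improves on [7] for every odd $d\ge7$, and the order $mn$ is optimal.
- **Main result.** The Peres set has simplicial faces of edge states with $(\sqrt2-o(1))mn$ rank-4 vertices (Theorem 3). The constant $\sqrt2$ is optimal, even among all faces that are polytopes (Lemma 1).

Section II fixes notation. Section III contains the results and their proofs, and Section IV lists some open problems.

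## II. Notations and preliminaries

We work in $A\otimes B=\mathbb C^m\otimes\mathbb C^n$ and write $\Gamma$ for transposition on $B$. Normalization is omitted when it plays no role, and $|0+1\rangle$ means $|0\rangle+|1\rangle$. A subspace is *entangled* if it contains no nonzero product vector. A UPB is a set of orthogonal product vectors whose orthogonal complement is a nonzero entangled subspace.

**Definition 1.** A PPT state $\rho$ is an *edge state* if there is no nonzero $|a\rangle|b\rangle$ in the range of $\rho$ with $|a\rangle|\bar b\rangle$ in the range of $\rho^\Gamma$ [3].

In particular, a PPT state supported on an entangled subspace is a BE edge state.

**Definition 2.** For a subspace $D$ with projector $P_D$, let $\mathrm{End}(D)=\{X:X=P_DXP_D\}$. For subspaces $D,E$, put
$$L(D,E)=\{X\in \mathrm{End}(D):X^\Gamma\in \mathrm{End}(E)\},\qquad F(D,E)=\mathcal P\cap L(D,E).$$

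The set $F(D,E)$ is an exposed face of $\mathcal P$, being the zero set of $\mathrm{Tr}(\rho P_{D^\perp})+\mathrm{Tr}(\rho^\Gamma P_{E^\perp})$. Conversely, let $\rho$ be a relative interior point of a face $F$, and let $D,E$ be the ranges of $\rho,\rho^\Gamma$. Then [15,16]
$$F=F(D,E),\qquad \dim F+1=\dim_{\mathbb C}L(D,E).\tag{1}$$

**Remark 1.** The following rules are immediate from the definitions.

(a) $L(E,D)=L(D,E)^\Gamma$ and $L(D\otimes D',E\otimes E')=L(D,E)\otimes L(D',E')$.

(b) For real injective matrices $f,g$,
$$L\big((f\otimes g)D,(f\otimes g)E\big)=(f\otimes g)L(D,E)(f\otimes g)^T.$$

(c) If $D^\perp$ is spanned by real product vectors, every PPT state supported on $D$ lies in $F(D,D)$. Indeed, $\langle ab|\rho^\Gamma|ab\rangle=\langle ab|\rho|ab\rangle$ for real $a,b$.

We also identify operators with vectors of $A_1\otimes B_1\otimes A_2\otimes B_2$ through $|ab\rangle\langle a'b'|\mapsto a\otimes b\otimes\bar a'\otimes\bar b'$. Then $\Gamma$ exchanges $B_1$ and $B_2$, and
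$$L(D,E)=(D_{A_1B_1}\otimes\bar D_{A_2B_2})\cap(E_{A_1B_2}\otimes\bar E_{A_2B_1}).\tag{2}$$

## III. Results

We begin with the upper bound. It combines the dimension count of [16] with a chain argument of the kind used for correlation matrices in [17].

**Lemma 1.** *If a face of $\mathcal P$ is a polytope of dimension $k-1$, then $k^2+1\le2m^2n^2$.*

*Proof.* The polytope has a chain of nonempty faces $F_1\subsetneq\dots\subsetneq F_k$. Write $F_i=F(D_i,E_i)$ as in (1). The subspaces are nested, so $\dim D_i+\dim E_i$ increases strictly, starting from at least $2$. Thus $r=\dim D_k$ and $r'=\dim E_k$ satisfy $r+r'\ge k+1$. By (1) and (2),
$$k\ge r^2+r'^2-m^2n^2\ge\tfrac12(k+1)^2-m^2n^2,$$
which rearranges to the claim. ∎

### A. Tiles UPB in $\mathbb C^3\otimes\mathbb C^3$

The five tiles $R_a\times C_a$ of [4] have indicator vectors
$$t_1=|0\rangle|0+1\rangle,\quad t_2=|0+1\rangle|2\rangle,\quad t_3=|2\rangle|1+2\rangle,\quad t_4=|1+2\rangle|0\rangle,\quad t_5=|1\rangle|1\rangle.$$
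Their sum is the stopper $S=|0+1+2\rangle|0+1+2\rangle$. Let $V$ be their span. The complement of the Tiles UPB is the four-dimensional entangled subspace $H=V\cap S^\perp$, with projector
$$\Pi=\sum_{a}\frac{|t_a\rangle\langle t_a|}{\|t_a\|^2}-\frac{|S\rangle\langle S|}{9}=\Pi^\Gamma .$$
A *Tiles state* will mean any operator $(f\otimes g)\Pi(f\otimes g)^\dagger$ with $f,g$ injective linear maps on $\mathbb C^3$. It is a rank-4 PPT-BE state.

**Lemma 2.** *The space $L(V,V)$ has as a basis the five operators $|t_a\rangle\langle t_a|$ and $N=\sum_{a\ne b}|t_a\rangle\langle t_b|$. Moreover, $L(H,H)=\mathbb C\,\Pi$.*

*Proof.* The six operators are $\Gamma$-invariant, because $N=|S\rangle\langle S|-\sum_a|t_a\rangle\langle t_a|$.

Conversely, let $X=\sum M_{ab}|t_a\rangle\langle t_b|\in L(V,V)$. The entry $\langle ij|X|kl\rangle=\langle il|X^\Gamma|kj\rangle$ is constant as $(i,l)$ runs over one tile $a$ and $(k,j)$ runs over one tile $b$. Hence $M$ is constant on
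$$\{\text{tiles meeting }R_a\times C_b\}\times\{\text{tiles meeting }R_b\times C_a\}.$$
Exchanging $a$ and $b$ gives the transposed set.

The pairs $(a,b)=(1,3),(2,4)$ give $\{1,2\}\times\{3,4\}$ and $\{1,4\}\times\{2,3\}$. These sets and their transposes are connected by overlaps and cover all off-diagonal positions among the tiles $1,\dots,4$. The pairs $(1,2),(2,3),(3,4),(4,1)$ give
$$\{2\}\times\{1,4,5\},\quad\{1,2,5\}\times\{3\},\quad\{4\}\times\{2,3,5\},\quad\{3,4,5\}\times\{1\}.$$
So all off-diagonal entries of $M$ are equal.

If $X\in L(H,H)$, subtract a multiple of $\Pi$ to make $M$ diagonal. Then $XS=0$ forces $M=0$. ∎

### B. Tiles UPBs in higher dimensions

For odd $d$, the tiling of [7] has four outer tiles
$$\{0\}\times[0,d-2],\quad[0,d-2]\times\{d-1\},\quad\{d-1\}\times[1,d-1],\quad[1,d-1]\times\{0\}.$$
They surround the tiling for $d-2$, and for $d=1$ there is a single tile. The complement $H_d$ of their UPB consists of the combinations of tile indicators that are orthogonal to the all-ones vector $S_d$. Theorem 2 of [7] provides $(d-1)/2$ rank-4 PPT states $\sigma_k$ with mutually orthogonal ranges in $H_d$.

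**Theorem 1.** *The PPT states supported on $H_d$ are exactly the convex combinations of the $\sigma_k$. Their simplex is therefore a face of $\mathcal P$.*

*Proof.* The space $H_d^\perp$ is spanned by real product vectors. By Remark 1(c) and the orthogonality of the ranges, it suffices to show $\dim L(H_d,H_d)\le(d-1)/2$.

Expand $X\in L(H_d,H_d)$ in tile indicators, with coefficients $M_{ab}$. For any inner cell $(i,j)$, the compression of $X$ to the rows $\{0,i,d-1\}$ and columns $\{0,j,d-1\}$ lies in $L(V,V)$. By Lemma 2, all $M_{ab}$ with $a\ne b$ and at least one of $a,b$ outer have a common value $\mu(X)$.

If $\mu(X)=0$, then $XS_d=0$ gives $M_{aa}=0$ for the outer tiles. In that case $X$ and $X^\Gamma$ are supported on the inner square, so $X\in L(H_{d-2},H_{d-2})$. The dimension thus grows by at most one with each layer, and $H_1=0$. ∎

To obtain quadratically many vertices, we place independently rotated copies of $H$ in a grid.

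**Lemma 3.** *Let $A,B,B'$ be qutrits. For almost every $O\in SO(3)$,*
$$(H_{AB}\otimes B')\cap\big(((O\otimes\mathbb I)H)_{AB'}\otimes B\big)=0 .$$

*Proof.* This is a full-rank condition on a matrix depending analytically on $O$, so one example suffices. Since $O$ and $-O$ give the same subspace, the example may have determinant $-1$. The vectors of $H$ have coefficient matrices
$$\begin{pmatrix}p&p&q\\ v&c&q\\ v&u&u\end{pmatrix},\qquad c=-2(p+q+u+v).\tag{3}$$

Write a vector of the intersection as $\sum_a|a\rangle\otimes\psi_a$, where the matrix $\psi_a$ has rows indexed by $B$ and columns by $B'$. The first condition says that the rows of $\psi_0,\psi_1,\psi_2$ are $(p,p,q)$, $(v,c,q)$, $(v,u,u)$. Here $p,q,u,v,c\in\mathbb C^3$ obey (3).

Choose the signed permutation $O$ for which the second condition says that the columns of $\psi_1,-\psi_2,\psi_0$ are $(p',p',q')$, $(v',c',q')$, $(v',u',u')$, again obeying (3). Equating the repeated columns gives, for some scalar $x$,
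$$q=(x,x,x),\quad v=(-x,-x,0),\quad p=(x,p_1,p_1),\quad u=(-x,u_1,-x),\quad c=(c_0,c_0,x).$$
The relation (3) for $c$ gives $c_0=0$, $p_1=-x/2$ and $u_1=x/2$. The last component of the relation for $c'$ reads $-u_1=-8x$. Hence $x=0$, and the vector vanishes. ∎

Transposing (3) and reversing the columns gives a matrix of the same form. Lemma 3 therefore also holds with the parties exchanged.

**Theorem 2.** *For all $m,n\ge3$ there is a UPB in $\mathbb C^m\otimes\mathbb C^n$ such that the PPT states supported on its complement form a simplicial face of $\mathcal P$. Its vertices are $\lfloor m/3\rfloor\lfloor n/3\rfloor$ mutually orthogonal Tiles states, and its barycentre is the normalized projector onto the complement.*

*Proof.* Split the grid into $\lfloor m/3\rfloor\lfloor n/3\rfloor$ blocks of size $3\times3$ and a remainder. In block $(i,j)$ take the Tiles UPB rotated by $O_{ij}\otimes O'_{ij}$, where all the rotations are independent and Haar distributed in $SO(3)$. Let $H_{ij}$ be its complement in the block. Fill the remainder with standard basis vectors.

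These real product vectors are orthogonal, and their complement is $D=\bigoplus H_{ij}$. The block components of a product vector are product vectors, so $D$ is entangled.

Let $X\in L(D,D)$. By (2), its component between the blocks $(i,j)$ and $(k,l)$ lies in
$$\big((H_{ij})_{A_1B_1}\otimes(H_{kl})_{A_2B_2}\big)\cap\big((H_{il})_{A_1B_2}\otimes(H_{kj})_{A_2B_1}\big).$$
If $j\ne l$, this space is almost surely zero by Lemma 3 applied to $A_1,B_1,B_2$; the rotations on $B_1,B_2$ do not affect that lemma. If $i\ne k$, the same holds using $B_1,A_1,A_2$.

So $X$ is block diagonal. By Lemma 2 it is a combination of the projectors onto the $H_{ij}$. Remark 1(c) completes the proof. ∎

### C. A simplex with small ranks

The proof of Lemma 1 shows what an optimal face must look like. Each vertex should add, on average, only one dimension to the two ranges together, although a Tiles state has ranks $(4,4)$. We first achieve this in a space of fixed size. The next lemma makes the vertices share three of their four dimensions.

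**Lemma 4.** *For every $h\ge1$ there are $k_1=h4^{h-1}$ real $\Gamma$-invariant Tiles states $\Pi_\ell$ on $\mathbb C^{3^h}\otimes\mathbb C^{3^h}$ such that the sum $D_1$ of their ranges has the following properties.*

*(i) $\dim D_1\le(1+4/h)k_1$.*

*(ii) $L(D_1,D_1)=\mathrm{span}\{\Pi_\ell\}$.*

*(iii) There are vectors $x_\ell$ with $\Pi_{\ell'}x_\ell\ne0$ exactly when $\ell'=\ell$.*

*(iv) $D_1$ is entangled.*

*Proof.* For a word $w\in\{1,\dots,5\}^h$, let $t_w=t_{w_1}\otimes\dots\otimes t_{w_h}$. These vectors are mutually orthogonal. Let $\Omega$ be the set of words containing the letter $5$ at most once, so that $|\Omega|=4^h+k_1$.

A *line* $\ell$ is a set of five words in which one position is free and every other position carries a fixed letter from $\{1,2,3,4\}$. There are $k_1$ lines, all contained in $\Omega$. Let $\Pi_\ell$ be the tensor product with $\Pi$ at the free position and $|t_a\rangle\langle t_a|$ at each position with fixed letter $a$.

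Then $D_1\subset\mathrm{span}\{t_w:w\in\Omega\}$, which gives (i). The word of $\ell$ containing $5$ lies on no other line, and its vector $t_w$ serves as $x_\ell$ in (iii).

For (ii), let $X\in L(D_1,D_1)$. By Remark 1(a), $X\in L(V,V)^{\otimes h}$. Expand $X$ in tensor products of the basis of Lemma 2. In the coordinates $|t_w\rangle\langle t_{w'}|$ these products have disjoint supports, so only those supported in $\Omega\times\Omega$ can occur. This excludes products with two factors $N$, and products with one factor $N$ and a factor $|t_5\rangle\langle t_5|$.

Each remaining product is either diagonal or has a single factor $N$ at the free position of a line. Subtracting multiples of the $\Pi_\ell$ therefore leaves $\sum_wc_w|t_w\rangle\langle t_w|$. This operator annihilates $S^{\otimes h}$, and $\langle t_w|S^{\otimes h}\rangle>0$, so it vanishes.

For (iv), suppose $0\ne a\otimes b\in D_1$. Since $D_1$ is closed under conjugation, the $\Gamma$-invariant operator $X=aa^T\otimes bb^T$ lies in $L(D_1,D_1)$. Write $X=\sum c_\ell\Pi_\ell$ and choose $\ell$ with $c_\ell\ne0$. Then $Xx_\ell=c_\ell\Pi_\ell x_\ell$ is a nonzero multiple of $a\otimes b$ in the range of a Tiles state, which is impossible. ∎

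The next lemma will make the rank of the partial transpose negligible. Product vectors on polynomial curves are a known source of unequal ranks [18,19], and the interpolation argument is in the spirit of [20].

**Lemma 5.** *For every $h\ge1$ there are $h^2$ linearly independent product vectors in $\mathbb C^{2h}\otimes\mathbb C^{2h}$, with span $D_2$ and unnormalized projectors $\theta_\zeta$, such that the following holds. The sum $E_2$ of the ranges of the $\theta_\zeta^\Gamma$ has dimension less than $4h$, and $L(D_2,E_2)=\mathrm{span}\{\theta_\zeta\}$.*

*Proof.* Put $e=2h-1$ and $\gamma(z)=\sum_{a=0}^ez^a|a\rangle$. Take the vectors $\gamma(\zeta)\otimes\gamma(\bar\zeta)$, where $\zeta$ runs over $Z=\{x+iy:x,y=1,\dots,h\}$.

Let $W_j$ be the space of polynomials of degree at most $j$ in each of $z,\bar z$. Products of Lagrange polynomials in $x$ and $y$ give $\eta_\zeta\in W_{e-1}$ with $\eta_\zeta(\zeta')=\delta_{\zeta\zeta'}$ on $Z$. This proves linear independence.

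The space $E_2$ is spanned by the vectors $\gamma(\zeta)\otimes\gamma(\zeta)$, whose $(a,b)$ coordinate depends only on $a+b$. Hence $\dim E_2\le2e+1<4h$.

Let $X\in L(D_2,E_2)$. The entry $\langle ab|X^\Gamma|cd\rangle$ depends only on $a+b$ and $c+d$. So there is a linear functional $\varphi$ on $W_{2e}$ with
$$\langle ab|X|cd\rangle=\varphi(z^a\bar z^b\cdot z^d\bar z^c).$$
Let $J\subset W_e$ consist of the polynomials vanishing on $Z$. The columns of $X$ lie in $D_2$, so $\varphi$ vanishes on the span $JW_e$ of products from $J$ and $W_e$.

We claim that $W_j=\mathrm{span}\{\eta_\zeta\}+JW_{j-e}$ for all $j\ge e$. For $j=e$ this is interpolation. For the induction step, multiply by $1,z,\bar z,z\bar z$, and note that these multiples of $\eta_\zeta$ lie in $W_e$.

Taking $j=2e$ shows that $\varphi$ is a combination of the evaluations at the points of $Z$. Evaluation at $\zeta$ corresponds to $X=\theta_\zeta$. ∎

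**Lemma 6.** *For every $h\ge1$ there are an integer $d_0$ and entangled subspaces $D,E\subset\mathbb C^{d_0}\otimes\mathbb C^{d_0}$ of equal dimension $r$ such that $F(D,E)$ is a simplex of Tiles states with $K$ vertices, where*
$$2r\le(1+4/h)^2K.$$

*Proof.* Put $D_3=D_1\otimes D_2$ and $E_3=D_1\otimes E_2$. By Remark 1(a), $L(D_3,E_3)$ is spanned by the $k=k_1h^2$ Tiles states $\Pi_\ell\otimes\theta_\zeta$.

Let $y_\zeta$ be vectors dual to the product vectors of Lemma 5. The expectation of an element of $L(D_3,E_3)$ in $x_\ell\otimes y_\zeta$ is a positive multiple of its coefficient on $\Pi_\ell\otimes\theta_\zeta$. So these states are linearly independent, and $F(D_3,E_3)$ is their simplex. Also,
$$\dim D_3+\dim E_3\le(1+4/h)k_1(h^2+4h)=(1+4/h)^2k.$$
Both $D_3$ and $E_3$ are entangled. Indeed, contracting the second tensor factor of a product vector with a suitable product functional would give a nonzero product vector in $D_1$.

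Now double both local spaces. Put $D=D_3\oplus E_3$ and $E=E_3\oplus D_3$, with the summands in the diagonal blocks $(1,1)$ and $(2,2)$. These subspaces are entangled as well.

The map $\Gamma$ moves a component between these two blocks to a component between $(1,2)$ and $(2,1)$, so every such component of an element of $L(D,E)$ vanishes. Thus $L(D,E)=L(D_3,E_3)\oplus L(D_3,E_3)^\Gamma$. It follows that $F(D,E)$ is a simplex with the $K=2k$ vertices $\Pi_\ell\otimes\theta_\zeta$ and $\Pi_\ell\otimes\theta_\zeta^\Gamma$. ∎

### D. Packing copies of a face in $\mathbb C^m\otimes\mathbb C^n$

We next embed as many copies of this simplex as the dimension count allows. We first show that generic embeddings create few unwanted linear relations, and then use symmetry to show that they create none.

When all the subspaces are spanned by a single product vector, the linear system below is the one studied in tensor decomposition [21–23]. In [23] the constant $1/\sqrt2$ was shown to be necessary and was predicted to be the threshold. Our application needs arbitrary subspaces. The moment computation is of the type used in [24,25].

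**Lemma 7.** *Let $f_1,f_2,\dots$ be independent $m\times d_0$ matrices with independent uniformly random entries $\pm m^{-1/2}$. Fix a splitting $\{1,\dots,p\}=I_1\sqcup I_2$, labels $s_i$, and $d_0\times d_0$ matrices $M_i$. Let $\pi$ be the partition of the positions by equal labels, and put*
$$T_j=\mathrm{Tr}\prod_{i\in I_j}f_{s_i}M_if_{s_i}^T,$$
*where products are in increasing order and $T_j=m$ if $I_j=\emptyset$. Call $\pi$ compatible if every block lies in $I_1$ or in $I_2$, and no two blocks in the same $I_j$ cross. Then*
$$\lim_{m\to\infty}m^{|\pi|-2}\,\mathbb E[T_1T_2]=\begin{cases}\prod_{b\in\pi}\mathrm{Tr}\prod_{i\in b}M_i&\text{if $\pi$ is compatible,}\\0&\text{otherwise.}\end{cases}$$

*Proof.* Let $i^+$ be the cyclic successor of $i$ in its set $I_j$. Expanding the traces gives terms
$$\prod_if_{s_i}(x_i,\alpha_i)\,M_i(\alpha_i,\beta_i)\,f_{s_i}(x_{i^+},\beta_i),$$
each of size $O(m^{-p})$. Let $\kappa$ be the number of nonempty sets $I_j$. The empty ones contribute a factor $m^{2-\kappa}$.

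The steps $x_i\to s_i\to x_{i^+}$ form $\kappa$ closed walks, of total length $2p$, on a bipartite graph whose vertices are the row indices and the labels. A term has zero mean unless every edge is traversed an even number of times. The graph then has at most $p$ edges and at most $\kappa$ components. So there are at most $p+\kappa-|\pi|$ distinct row indices.

The terms with fewer distinct row indices contribute $O(m^{1-|\pi|})$ in total. Equality holds exactly when the walks are vertex-disjoint and each goes round a tree, traversing every edge twice. As in the usual moment proof of the Marchenko–Pastur law, this is possible exactly when $\pi$ is compatible, and the pattern of coincidences among the $x_i$ is then unique.

A walk round a tree returns to a label along the edge by which it last left it. Taking expectations therefore forces $\beta_i=\alpha_{i'}$, where $i'$ is the cyclic successor of $i$ in its block. Summing over the $\alpha_i$ gives the stated product of traces. ∎

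Let $V_{11},V_{12},V_{21},V_{22}\subset\mathbb C^{d_0}\otimes\mathbb C^{d_0}$ be fixed subspaces of the same dimension $r\ge1$. Given real matrices $f_s$ of size $m\times d_0$ and $g_s$ of size $n\times d_0$, regard $V_{ij}^s=(f_s\otimes g_s)V_{ij}$ as a subspace of $A_i\otimes B_j$. Define the subspaces
$$U_{st}=V_{11}^s\otimes V_{22}^t,\qquad U'_{st}=V_{12}^s\otimes V_{21}^t$$
of $A_1\otimes B_1\otimes A_2\otimes B_2$.

**Lemma 8.** *Fix $0<\lambda<1/\sqrt2$ and put $G=\lfloor\lambda mn/r\rfloor$. If $\min(m,n)$ is sufficiently large, then for almost all $(f_s,g_s)_{s\le G}$ the spaces*
$$U_{st}\ \ (s\ne t),\qquad U'_{st}\ \ (s\ne t),\qquad U_{ss}+U'_{ss}$$
*form a direct sum.*

*Proof.* Fixed bases of the $V_{ij}$ give $r^2$ spanning vectors for each $U_{st}$ and each $U'_{st}$ with $s\ne t$. Call these *pair vectors*. The images under $f_s\otimes g_s\otimes f_s\otimes g_s$ of a fixed basis of $V_{11}\otimes V_{22}+V_{12}\otimes V_{21}$ span $U_{ss}+U'_{ss}$. Call these *loop vectors*.

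Let $\mathcal B_G$ be the whole family. It has at most $2r^2G^2$ members, whose coordinates are polynomials in the entries of the $f_s,g_s$. It suffices to prove that $\mathcal B_G$ is linearly independent over the field of rational functions in these entries. Its rank over that field is at least its rank at any particular choice of matrices.

Fix $\mu$ with $\lambda<\mu<1/\sqrt2$, and put $G'=\lfloor\mu mn/r\rfloor$. All limits below are as $\min(m,n)\to\infty$.

*Step 1: the relations among $\mathcal B_{G'}$ form a space of dimension $o(m^2n^2)$.*

Choose all the $f_s,g_s$ independently, with random entries $\pm m^{-1/2}$ and $\pm n^{-1/2}$ respectively. For each colour $c=ij$, let
$$Y_c=\sum_{s\le G'}(f_s\otimes g_s)P_{V_c}(f_s\otimes g_s)^T$$
act on $A_i\otimes B_j$, and as the identity on the other two factors. The positive operator
$$Q=Y_{11}Y_{22}+Y_{12}Y_{21}$$
has range $\mathrm{span}\,\mathcal B_{G'}$.

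Consider a product $Y_{c_1}\cdots Y_{c_p}$. Expand each $P_{V_c}$ as a finite sum of product operators, and group the terms by the partition $\pi$ determined by the labels $s_1,\dots,s_p$. There are $(\mu mn/r)^{|\pi|}(1+o(1))$ choices of labels for each $\pi$.

Each trace factors into two traces involving the $f_s$ and two involving the $g_s$. Apply Lemma 7 to both pairs. A partition is compatible on both sides exactly when

- every block has a single colour, and
- any two crossing blocks have colours $\{11,22\}$ or $\{12,21\}$.

Call such partitions *admissible*. On resumming the expansion of the projectors, a block $b$ of colour $c$ contributes $\mathrm{Tr}\,P_{V_c}^{|b|}=r$. Hence
$$\lim\frac{\mathbb E\,\mathrm{Tr}(Y_{c_1}\cdots Y_{c_p})}{m^2n^2}=\sum_{\pi\text{ admissible}}\mu^{|\pi|}.\tag{4}$$

Merging the blocks in each connected component of the crossing graph of $\pi$ gives a noncrossing partition. Grouping (4) by this partition shows that the free cumulants of the limit distribution are the sums over *connected* admissible partitions (compare [26]). A connected admissible partition uses colours only from $\{11,22\}$ or only from $\{12,21\}$. Thus all cumulants mixing the two pairs vanish, and the pairs are free in the limit [27, Lecture 11].

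Within one pair, (4) imposes no condition between the two colours. So the limiting $p$-th moment of either summand of $Q$ is
$$\Big(\sum_{\pi\in NC(p)}\mu^{|\pi|}\Big)^2,$$
where $NC(p)$ is the set of noncrossing partitions. These are the moments of the law $\nu$ of a product of two independent Marchenko–Pastur variables of parameter $\mu$. Each such variable vanishes with probability $1-\mu$, so $\nu(\{0\})=1-\mu^2$.

The expected spectral distribution of $Q$ therefore converges in moments to the free convolution $\nu\boxplus\nu$. This measure has compact support, so the convergence is also weak.

We use the following theorem of Bercovici and Voiculescu [28]: if $\nu_1(\{\alpha\})+\nu_2(\{\beta\})>1$, then
$$(\nu_1\boxplus\nu_2)(\{\alpha+\beta\})=\nu_1(\{\alpha\})+\nu_2(\{\beta\})-1.$$
Since $2\mu^2<1$, it gives $(\nu\boxplus\nu)(\{0\})=1-2\mu^2$. Applying weak convergence to the open set $\mathbb R\setminus\{0\}$, we get
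$$\liminf\frac{\mathbb E\,\mathrm{rank}\,Q}{m^2n^2}\ge2\mu^2 .$$
The family $\mathcal B_{G'}$ has at most $2\mu^2m^2n^2$ members, so Step 1 follows.

*Step 2: no relation among $\mathcal B_G$ involves a pair vector.*

Suppose that one does. After renaming variables, we may assume that this pair vector has the indices $\{G-1,G\}$. For each pair $s<t$ in $\{G-1,\dots,G'\}$, substitute the variables with indices $s,t$ for those with indices $G-1,G$.

This produces $\binom{G'-G+2}{2}$ relations among $\mathcal B_{G'}$. The relation for $\{s,t\}$ has a nonzero coefficient on a pair vector with indices $\{s,t\}$, and that vector occurs in none of the others. The relations are therefore independent. Their number is asymptotic to $(\mu-\lambda)^2m^2n^2/(2r^2)$, which contradicts Step 1 when $\min(m,n)$ is large.

*Step 3: the loop vectors are independent.*

For large $m$ there are $a_1,\dots,a_m\in\mathbb R^{\lfloor m/d_0\rfloor}$ such that the $a_i\otimes a_i$ are linearly independent. Choose $b_1,\dots,b_n\in\mathbb R^{\lfloor n/d_0\rfloor}$ in the same way. Since $G\le mn$, we can assign distinct pairs $(i,j)$ to the indices $s$. Set $f_sx=a_i\otimes x$ and $g_sy=b_j\otimes y$, padding with zeros.

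After reordering factors, the loop vectors are the tensor products of the independent vectors $a_i\otimes a_i\otimes b_j\otimes b_j$ with a fixed independent family. So they are independent.

Steps 2 and 3 prove the lemma. ∎

### E. The optimal simplex

**Theorem 3.** *For every $\varepsilon>0$ and all sufficiently large $\min(m,n)$, the Peres set of $\mathbb C^m\otimes\mathbb C^n$ has an exposed face $F(\mathcal D,\mathcal E)$ with the following properties.*

*(i) It is a simplex with at least $(\sqrt2-\varepsilon)mn$ vertices.*

*(ii) Every vertex is a Tiles state, and hence a rank-4 PPT-BE extreme point of $\mathcal P$.*

*(iii) The subspaces $\mathcal D,\mathcal E$ are entangled and have dimension less than $mn/\sqrt2$. In particular, every state in the face is an edge state.*

*Proof.* Choose $h$ and $0<\lambda<1/\sqrt2$ with $2\lambda(1+4/h)^{-2}>\sqrt2-\varepsilon$. Take $D,E,r,K$ from Lemma 6, and put $G=\lfloor\lambda mn/r\rfloor$.

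For large $m,n$ we have $G\ge2$, and we can choose real injective $f_s,g_s$ for which Lemma 8 holds simultaneously for
$$(V_{11},V_{22},V_{12},V_{21})=(D,\bar D,E,\bar E),\quad(D,D,D,D),\quad(E,E,E,E).$$
Put
$$D^s=(f_s\otimes g_s)D,\quad E^s=(f_s\otimes g_s)E,\qquad \mathcal D=\sum_sD^s,\quad\mathcal E=\sum_sE^s.$$
The last two sums are direct. Indeed, a relation among the $D^s$, tensored with a nonzero vector of $D^1$, would contradict Lemma 8, and likewise for the $E^s$. Both sums have dimension $Gr<mn/\sqrt2$.

Let $X\in L(\mathcal D,\mathcal E)$, and use the first quadruple. By (2),
$$X=\sum_{s,t}X_{st}=\sum_{s,t}X'_{st},\qquad X_{st}\in U_{st},\quad X'_{st}\in U'_{st}.$$
Lemma 8 gives $X_{st}=X'_{st}=0$ for $s\ne t$, and $X_{ss}=X'_{ss}$. Therefore
$$L(\mathcal D,\mathcal E)=\bigoplus_{s=1}^GL(D^s,E^s).$$

Let $\Lambda_s$ be a linear map that is the identity on $D^s$ and zero on the other $D^t$. If $X\ge0$, then $X_{ss}=\Lambda_sX\Lambda_s^\dagger\ge0$. The same argument with the $E^s$ shows that $X^\Gamma\ge0$ implies $X_{ss}^\Gamma\ge0$.

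By Remark 1(b) and Lemma 6, $F(\mathcal D,\mathcal E)$ is thus the simplex spanned by $GK$ linearly independent Tiles states. For large $m,n$,
$$GK\ge2\lambda(1+4/h)^{-2}mn-K\ge(\sqrt2-\varepsilon)mn .$$
The vertices of a face are extreme points of $\mathcal P$, so (i) and (ii) hold.

For (iii), suppose $v=a\otimes b=\sum_sv_s$ with $v_s\in D^s$. The vector $v\otimes v$ is unchanged by the exchange of $B_1$ and $B_2$. For the second quadruple it therefore lies in both $\sum U_{st}$ and $\sum U'_{st}$. Lemma 8 gives $v_s\otimes v_t=0$ for $s\ne t$, so $v$ lies in a single $D^s$. This subspace is entangled, so $v=0$. The third quadruple gives the same conclusion for $\mathcal E$. ∎

**Corollary 1.** *As $\min(m,n)\to\infty$, the largest dimension of a face of $\mathcal P$ that is a polytope is $(\sqrt2+o(1))mn$. The same asymptotic value holds for simplicial faces of edge states with rank-4 vertices.*

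*Proof.* Combine Lemma 1 and Theorem 3. ∎

**Corollary 2.** *For large $\min(m,n)$, the simplex of Theorem 3 lies on the boundary between $\mathcal P$ and the non-PPT states. Each of its relative interior points has rank less than $mn/\sqrt2$, but has a unique decomposition into extreme PPT states, and this decomposition has at least $(\sqrt2-\varepsilon)mn$ terms.*

*Proof.* The second statement follows from (iii) and from the definition of a simplicial face.

For the first, $\dim\mathcal E^\perp>\max(m,n)$, so $\mathcal E^\perp$ contains an entangled vector $y$. Choose a state $\tau$ with $\langle y|\tau^\Gamma|y\rangle<0$. For every $\rho$ in the face we have $\rho^\Gamma y=0$. Hence $(1-t)\rho+t\tau$ is not PPT for any $0<t\le1$. ∎

## IV. Discussions

In $\mathbb C^d\otimes\mathbb C^d$, the simplex of edge states with rank-4 vertices has been enlarged from dimension $(d-3)/2$ to $(\sqrt2-o(1))d^2$, and the leading term cannot be improved. Thus the two-qutrit Tiles state, under local transformations, already generates polyhedral faces of the largest possible asymptotic dimension. The number of vertices exceeds the dimension of the Hilbert space.

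Theorem 3 has two limitations. First, it uses generic embeddings and gives no explicit dimension from which it applies. An effective version, and the exact maximum for small $m,n$, remain open. Second, we do not claim that its subspace $\mathcal D$ is the complement of a UPB. For simplices that consist of all PPT states on a UPB complement, Theorem 2 and Lemma 1 show that the largest number of vertices has order $mn$. They leave the constant between $1/9$ and $\sqrt2$, and it would be interesting to determine it.

## References

[1] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996).

[2] M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. **80**, 5239 (1998).

[3] M. Lewenstein, B. Kraus, P. Horodecki and J. I. Cirac, Phys. Rev. A **63**, 044304 (2001).

[4] C. H. Bennett, D. P. DiVincenzo, T. Mor, P. W. Shor, J. A. Smolin and B. M. Terhal, Phys. Rev. Lett. **82**, 5385 (1999).

[5] L. Chen and D. Ž. Đoković, J. Math. Phys. **52**, 122203 (2011).

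[6] Ł. Skowronek, arXiv:1105.2709.

[7] S. Halder, M. Banik and S. Ghosh, Phys. Rev. A **99**, 062329 (2019); arXiv:1801.00405.

[8] F. Shi, X. Zhang and L. Chen, arXiv:2003.03898.

[9] P. Bej and S. Halder, arXiv:2005.02108.

[10] L. Chen and D. Ž. Đoković, arXiv:1203.1364.

[11] K. H. Han and S.-H. Kye, arXiv:2606.16265.

[12] L. Qian and T. Zhang, arXiv:2611.24473.

[13] G. Singh and Arvind, arXiv:2611.30097.

[14] E. Alfsen and F. Shultz, arXiv:0906.1761.

[15] K.-C. Ha and S.-H. Kye, arXiv:1210.1088.

[16] J. M. Leinaas, J. Myrheim and E. Ovrum, Phys. Rev. A **76**, 034304 (2007).

[17] M. Laurent and S. Poljak, SIAM J. Matrix Anal. Appl. **17**, 530 (1996).

[18] K.-C. Ha and S.-H. Kye, arXiv:1307.1362.

[19] N. Johnston and B. Lovitz, arXiv:2609.11849.

[20] R. E. Curto and L. A. Fialkow, Mem. Amer. Math. Soc. **119**, no. 568 (1996).

[21] L. De Lathauwer, SIAM J. Matrix Anal. Appl. **28**, 642 (2006).

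[22] N. Johnston, B. Lovitz and A. Vijayaraghavan, *Computing linear sections of varieties: quantum entanglement, tensor decompositions and beyond*, FOCS 2023.

[23] J. Dastidar, T. Weicht and A. S. Wein, *Improving the threshold for finding rank-1 matrices in a subspace*, preprint (2025).

[24] A. Ambainis, A. W. Harrow and M. B. Hastings, Commun. Math. Phys. **310**, 25 (2012).

[25] I. Charlesworth and B. Collins, *Matrix models for ε-free independence*, Arch. Math. **116** (2021).

[26] F. Lehner, European J. Combin. **23**, 1025 (2002).

[27] A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability* (Cambridge University Press, 2006).

[28] H. Bercovici and D. Voiculescu, *Regularity questions for free convolution*, Oper. Theory Adv. Appl. **104**, 37 (1998), Theorem 7.4.
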